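# Non-neutral Tannaka duality over ring spectra, and Deligne's criterion in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a non-neutral Tannaka duality, with necessary and sufficient conditions, over every connective $E_\infty$-ring. Over regular bases such as $\mathbb Z$, $ku$ and $ko$, it needs no rigidity hypothesis on the group. Over a field of characteristic $\neq 2$, we identify gerbes for the positive topology with rigid stable $\infty$-categories having a bounded t-structure with Tannakian heart. In characteristic $p$, such a category need not have a fibre functor over any connective ring. The first obstruction lies in cohomological degree exactly $\max(2,2p-3)$.

## 1. Introduction

Fix a connective $E_\infty$-ring $R$. A *ring* is an $E_\infty$-$R$-algebra, and gradings are homological. A *rigid category* is a small, idempotent complete, stable, $R$-linear symmetric monoidal $\infty$-category whose objects are all dualizable. Tensor functors are exact, $R$-linear and symmetric monoidal. For a tensor functor $\omega:T\to\mathrm{Perf}(A)$, we write $\omega^*:\mathrm{Ind}(T)\to\mathrm{Mod}_A$ for its ind-extension and $\omega_*$ for the right adjoint.

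### 1.1 Previous results

Following a programme of Toën [T], Wallbridge [W] considers functors $\omega:T\to\mathrm{Perf}(R)$ with $\omega^*$ conservative. His main theorem identifies $T$ with $\mathrm{Perf}(BG)$, for an affine group stack $G$, in three cases:

- *finite:* $\omega^*$ preserves limits (here $R$ need not be connective);
- *positive:* $R$ is bounded and $\omega^*$ creates a t-structure;
- *flat:* $\omega^*$ creates a t-structure and $\omega_*$ is t-exact.

He recovers $G$ when it is "weakly rigid", and leaves the non-neutral case open. These conditions do not characterize categories of representations. In §7 we show that conservativity fails already for $G=\mathbb Z/p$, and that the flat case is false for unbounded $R$.

The strongest related results we know are the following.

- In characteristic $0$, Lurie [DAG8, §5] characterizes sheaves on higher gerbes intrinsically, extending Deligne's criterion [D]. Iwanari [I] does so for derived quotient stacks.
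- Over a field $k$, Pridham [P] proves a duality with coconnective dg coalgebras when a $k$-valued fibre functor is given.
- Lurie [SAG], Bhatt–Halpern-Leistner [BH] and Stefanich [S] reconstruct spectral stacks that have a flat atlas from their quasi-coherent sheaves.
- Nuiten–Toën [NT] prove a duality over discrete rings of any characteristic, for categories with an extra "$\Theta$-structure" encoding derived symmetric powers. Mundinger–Sahai [MS] prove reconstruction theorems in that setting.

### 1.2 Definitions

Give $\mathrm{Mod}_A$ the t-structure with $(\mathrm{Mod}_A)_{\le0}=\{M:\pi_iM=0\text{ for }i>0\}$. A ring map $A\to B$ is *positive* if $B\otimes_A-$ is t-exact. It is a *cover* if this functor also kills no nonzero bounded above module. Covers are stable under composition and base change.

A *stack* is a sheaf of (large) spaces on bounded above rings, for the topology generated by covers. For any ring $A$, put $(\mathrm{Spec}\,A)(S)=\mathrm{Map}(A,S)$.

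A ring is *field-like* if it is coconnective and its $\pi_0$ is a field. It is *admissible* if it is connective or field-like.

A *positive groupoid* is a cogroupoid $A^\bullet$ in rings whose coface maps are positive. A *positive stack* is a stack $X=|\mathrm{Spec}\,A^\bullet|$ for a positive groupoid with $A^0$ admissible. When $A^0=R$, we have $X=BG$, and we call $G=\mathrm{Spec}\,A^1$ a *positive affine group*.

Quasi-coherent sheaves $Q(X)$ and their dualizable objects $\mathrm{Perf}(X)$ are defined in §2. There is an adjunction
$$\varphi:\mathrm{Ind}(\mathrm{Perf}(X))\rightleftarrows Q(X):\psi .$$
We say $X$ *has enough perfect complexes* if $\varphi\psi E\to E$ is an equivalence for all bounded above $E$.

Let $T$ be rigid and $A$ admissible. A tensor functor $\omega:T\to\mathrm{Perf}(A)$ is a *fibre functor* if $C=\mathrm{Ind}(T)$ has a t-structure, compatible with filtered colimits, for which $\omega^*$ is t-exact and kills no nonzero bounded above object. This t-structure is unique, since $C_{\ge0}$ must be the preimage of $(\mathrm{Mod}_A)_{\ge0}$.

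We call $T$ *complete* if $T\to\lim_nC_{\le n}$ is fully faithful, with image the Postnikov towers that $\omega^*$ carries to Postnikov towers of perfect modules. We will see that this depends only on the t-structure.

A *Tannakian $\infty$-category* is a rigid $T$, with a t-structure on $\mathrm{Ind}(T)$ arising from some fibre functor, which is complete. Morphisms are tensor functors with right t-exact ind-extension.

### 1.3 Results

**Theorem A.** *Let $R$ be any connective $E_\infty$-ring.*

1. *The functor $X\mapsto\mathrm{Perf}(X)$ is an anti-equivalence from positive stacks with enough perfect complexes to Tannakian $\infty$-categories. Two fibre functors over $A$ and $A'$ inducing the same t-structure become isomorphic over a common cover of $A$ and $A'$.*
2. *The functor $G\mapsto(\mathrm{Perf}(BG),\text{forget})$ is an anti-equivalence from positive affine groups for which $BG$ has enough perfect complexes to complete pairs $(T,\omega)$, with $\omega$ a fibre functor over $R$. The group is the spectrum of a flat Hopf algebra if and only if $\omega_*$ preserves hearts.*
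3. *If $\omega$ is a fibre functor over a bounded above ring and $\omega^*$ is conservative, then $T$ is automatically complete.*

Part (1) is the non-neutral duality. Part (2) gives exact characterizations in the positive and flat cases, without boundedness of $R$ or conservativity of $\omega^*$. By (3), it contains the positive case of [W]. We do not treat the finite case over non-connective rings.

Call an admissible ring $A$ *regular* if $\mathrm{Perf}(A)$ is closed under truncation and has noetherian heart (compare [BL]). Field-like rings are regular, by Lemma 2.2. So is a connective $A$ if $\pi_0A$ is regular noetherian, $\pi_0A$ is perfect over $A$, and each $\pi_nA$ is finitely generated. This includes all regular noetherian rings, $ku$ and $ko$.

**Theorem B.** *Let $A$ be regular. Every positive stack $X$ with $A^0=A$ has enough perfect complexes. A pair $(T,\ \omega:T\to\mathrm{Perf}(A))$ arises from such a stack if and only if:*

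- *$T$ has a t-structure for which $\omega$ is t-exact and conservative, and*
- *$T\to\lim_nT_{\le n}$ is fully faithful, with image the towers that $\omega$ carries to Postnikov towers of perfect modules.*

*The second condition follows from the first when $A$ is bounded above.*

Thus over a regular noetherian ring, *all* positive Hopf algebras correspond exactly to rigid categories with a t-structure and a conservative t-exact tensor functor to $\mathrm{Perf}(R)$.

Now let $R=k$ be a field of characteristic $p\ge0$. Following Deligne's transitive groupoids, call $|\mathrm{Spec}\,A^\bullet|$ a *positive gerbe* if $k\to A^0$ and $A^0\otimes_kA^0\to A^1$ are covers.

Let $\mathcal T_k$ consist of the rigid categories with a bounded t-structure whose heart contains $\mathbf 1$, is closed under $\otimes$, and is a Tannakian category over $k$ in the classical sense [D]. Morphisms are t-exact tensor functors. Put
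$$d(0)=\infty,\qquad d(2)=2,\qquad d(p)=2p-3\quad(p\text{ odd}).$$

**Theorem C.**

1. *If $p\ne2$, then $X\mapsto\mathrm{Perf}(X)$ is an anti-equivalence from positive gerbes to $\mathcal T_k$. If $p=2$, the same holds for the positive gerbes that have a point over a field-like ring with $\pi_{-1}=0$.*
2. *Every $T\in\mathcal T_k$ has a t-exact fibre functor over a field-like ring $A$ with $\pi_{-i}A=0$ for $0<i<d(p)$.*

No fibre functor on $T$ and no $\Theta$-structure is assumed. The condition on the heart can be checked by the internal criteria of [D] and [C]. For $p=0$, Theorem C is essentially Lurie's theorem. For $p>0$, the next result shows that it is sharp.

**Theorem D.** *Let $p>0$.*

1. *There is $T\in\mathcal T_k$ with heart $\mathrm{Vect}_k$ that has no tensor functor to $\mathrm{Perf}(S)$ for any nonzero ring $S$ with $\pi_{-d(p)}S=0$. In particular, it has none with $S$ nonzero and connective.*
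2. *There is $T\in\mathcal T_k$ with heart $\mathrm{Vect}_k$ and with two t-exact fibre functors $T\to\mathrm{Perf}(k)$ that are not isomorphic over any nonzero connective ring.*
3. *If $p=2$, there is a positive gerbe whose heart is not Tannakian.*

So in every positive characteristic, both existence and local uniqueness of fibre functors fail for the flat topology and hold for the positive topology.

## 2. Preliminaries

A *t-category* is a presentably symmetric monoidal stable $R$-linear $\infty$-category $C$ with a right complete accessible t-structure. We require that $C_{\ge0}$ contain $\mathbf 1$ and be closed under $\otimes$, and that $C_{\le0}$ be closed under filtered colimits. A *t-functor* is a right t-exact, colimit-preserving tensor functor. By right completeness, t-functors correspond to their restrictions to connective parts.

Write $H_n$ for homotopy objects, $C^+=\bigcup_n C_{\le n}$ and $\widehat C=\lim_nC_{\le n}$. Then $\widehat C$ is a t-category, and $C\to\widehat C$ is a t-exact t-functor inducing $C^+\simeq\widehat C^+$ [SAG, §§C.3.6, C.4.6]. In a stable category, $\mathrm{Hom}$ denotes the mapping spectrum.

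Each $\mathrm{Mod}_A$ is a t-category, whose connective part is generated by $A$ under colimits and extensions. For $n\ge0$, the truncation $\tau_{\le n}A$, *formed in $\mathrm{Mod}_A$*, is an $A$-algebra. It is initial among $A$-algebras $S$ with $\pi_iS=0$ for $i>n$, because $\tau_{\ge0}S$ is an $n$-truncated connective algebra in $\mathrm{Mod}_A$.

The first lemma is the usual descent argument; compare [W, §3] and [NT, Appendix A].

**Lemma 2.1.** *Let $B$ be a commutative algebra in a t-category $C$. Suppose $B\otimes-$ preserves $C_{\le0}$ and kills no nonzero object of $C^+$. Give $C^m=\mathrm{Mod}_{B^{\otimes(m+1)}}(C)$ the t-structure whose coconnective objects are those coconnective in $C$. Then $\widehat C\simeq\lim_m\widehat{C^m}$.*

*Proof.* Let $M^\bullet$ be a cosimplicial object of $C_{\le n}$. The fibre of $\mathrm{Tot}\,M^\bullet\to\mathrm{Tot}_rM^\bullet$ lies in $C_{\le n-r-1}$, and likewise for $B\otimes M^\bullet$. Since $\mathrm{Tot}_r$ is a finite limit and $C$ is right complete, $B\otimes\mathrm{Tot}\,M^\bullet\simeq\mathrm{Tot}(B\otimes M^\bullet)$.

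The functor $C\to\lim_mC^m$ has right adjoint $\mathrm{Tot}$. Both functors preserve $n$-truncated objects, and the coface functors are t-exact.

For $M\in C_{\le n}$, the augmented object $M\to B^{\otimes(\bullet+1)}\otimes M$ splits after tensoring with $B$. So the unit is an equivalence. For an $n$-truncated descent datum $M^\bullet$, the object $B\otimes M^\bullet\simeq M^{\bullet+1}$ is split with limit $M^0$. So the counit is an equivalence.

Hence $C_{\le n}\simeq\lim_mC^m_{\le n}$, the limit being taken along cofaces. Now take the limit over $n$. ∎

Applied to a cover $S\to S'$, the lemma shows that $S\mapsto\widehat{\mathrm{Mod}}_S$ is a sheaf. It also gives $S\simeq\mathrm{Tot}\,S'^{\otimes_S(\bullet+1)}$ for $S$ bounded above, so every $\mathrm{Spec}\,A$ is a stack.

Parts (a) and (b) of the next lemma are close to [DAG8, §4.1].

**Lemma 2.2.** *Let $A$ be field-like.*

(a) *The t-structure restricts to a bounded one on $\mathrm{Perf}(A)$. Its heart consists of the finite iterated extensions of the simple object $A$. Moreover $(\mathrm{Mod}_A)_{\le0}$ is closed under $\otimes$.*

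(b) *Every map from $A$ to a nonzero coconnective ring is a cover.*

(c) *The dualizable objects of $\widehat{\mathrm{Mod}}_A$ form $\mathrm{Perf}(A)$.*

(d) *Every nonzero coconnective ring maps to a field-like ring.*

*Proof.* (a) The module $A$ lies in the heart, and every nonzero object $M$ of the heart has $\pi_0M\neq0$. If $M\subset A$, we obtain a nonzero composite $A\to M\to A$, which is invertible. So $A$ is simple.

The finite iterated extensions of $A$ therefore form a Serre subcategory of the heart. The bounded objects with all $H_n$ in it form a thick subcategory, which must be $\mathrm{Perf}(A)$. Thus $\mathrm{Perf}(A)_{\le0}$ is closed under $\otimes$. It generates $(\mathrm{Mod}_A)_{\le0}$ under filtered colimits, which gives the last assertion.

(b) Such a map $A\to S$ is positive by (a). The map $A\to H_0S$ is nonzero, hence a monomorphism, so $S/A$ is coconnective. Therefore $H_nM\to H_n(S\otimes_AM)$ is a monomorphism for every $n$-truncated $M$.

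(c) By (a), tensoring with an object of the heart is t-exact. So $H_*$ satisfies the Künneth formula on bounded objects, by dévissage. The formula extends to bounded below objects by truncation, and to all objects by filtered colimits.

If $E$ is dualizable, $H_*E$ is therefore a dualizable graded object of the heart. It is compact, since the unit is. So only finitely many $H_nE$ are nonzero, and each is perfect. By completeness, $E$ is bounded and hence perfect.

(d) The given ring $S$ is a nonzero compact object of $\mathrm{Mod}_S^\heartsuit$, so it has a simple quotient $S'$. A quotient of the unit is a commutative algebra in the heart, so $S'$ is a coconnective $S$-algebra. The ring $\pi_0S'$ consists of the $S'$-linear endomorphisms of $S'$, and is a field by Schur's lemma. ∎

For a stack $Y$, put
$$Q(Y)_{\ge0}=\lim_{\mathrm{Spec}\,S\to Y}(\widehat{\mathrm{Mod}}_S)_{\ge0},$$
with $S$ bounded above. This takes colimits of stacks to limits. Let $Q(Y)$ be its stabilization, and let $\mathrm{Perf}(Y)$ consist of the dualizable objects of $Q(Y)$.

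For any ring $A$ we have $\mathrm{Spec}\,A=\mathrm{colim}_n\mathrm{Spec}\,\tau_{\le n}A$. Base change to $\tau_{\le n}A$ is an equivalence on modules in degrees $[0,n]$. Hence $Q(\mathrm{Spec}\,A)=\widehat{\mathrm{Mod}}_A$.

Let $X=|\mathrm{Spec}\,A^\bullet|$ be a positive stack, with $A=A^0$ and atlas $x:\mathrm{Spec}\,A\to X$. We use three facts.

**(Q1)** $Q(X)=\lim_m\widehat{\mathrm{Mod}}_{A^m}$ is a left complete t-category, and $x^*$ is t-exact and conservative. This holds because the cofaces are t-exact.

**(Q2)** For bounded above $N$, we have $x^*x_*N\simeq A^1\otimes_AN$. This is base change for $\lim_m\mathrm{Mod}_{A^m}$ [HA, 4.7.5.2], restricted to bounded above objects.

**(Q3)** An object $P$ lies in $\mathrm{Perf}(X)$ if and only if $x^*P$ is perfect. In that case $\mathrm{Hom}(P,-)$ preserves filtered colimits in $Q(X)_{\le0}$.

For (Q3), dualizability in a limit is checked termwise. The dualizable objects of $\widehat{\mathrm{Mod}}_A$ are the perfect modules, by Lemma 2.2(c) or because $A$ is connective. Finally, $\mathrm{Hom}(P,E)=\mathrm{Tot}\,\mathrm{Hom}_A(x^*P,E^\bullet)$, and totalizations of uniformly bounded above spectra commute with filtered colimits.

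If every $A^m$ is connective or bounded above, then $\mathrm{Perf}(X)=\lim_m\mathrm{Perf}(A^m)$. So our definition agrees with that of [W] in its flat and positive cases.

## 3. Proof of Theorem A

**Step 1: the stack of a fibre functor.** Let $\omega:T\to\mathrm{Perf}(A)$ be a fibre functor and put $C=\mathrm{Ind}(T)$. The objects of $T$ are bounded below, so $\bigcap_nC_{\le n}=0$. Hence $C$ is right complete, by the dual of [HA, 1.2.1.19], and is a t-category.

Let $f:C\to\mathrm{Mod}_S$ be any t-functor. Since $T$ is rigid, the right adjoint $f_*$ preserves colimits and satisfies the projection formula. Since $\mathrm{Hom}(\mathbf 1,f_*N)=N$, the functor $f_*$ is conservative, and $N$ is coconnective if and only if $f_*N$ is. Hence $\mathrm{Mod}_S\simeq\mathrm{Mod}_{f_*S}(C)$ [MNN, 5.29], compatibly with t-structures.

In particular, $\mathrm{Mod}_A=\mathrm{Mod}_B(C)$ for $B=\omega_*A$. It follows that $\mathrm{Mod}_A\otimes_C\mathrm{Mod}_S=\mathrm{Mod}_{S'}$ for $S'=f(B)$. For an $S$-module $N$, the projection formula gives
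$$S'\otimes_SN\simeq\mathrm{Hom}(\mathbf 1,B\otimes f_*N)\simeq\omega^*f_*N.\tag{1}$$
So $S\to S'$ is a cover, and $f$ and $\omega^*$ become isomorphic over it. (Compare [W, §9] and [BH, §4].) By symmetry, this proves the last sentence of part (1).

The Čech conerve of $C\to\mathrm{Mod}_A$ is $\mathrm{Mod}_{A_\omega^\bullet}$, where $A_\omega^m=\mathrm{Hom}(\mathbf 1,B^{\otimes(m+1)})$. The functor $S\mapsto\mathrm{Mod}_S$ is a fully faithful left adjoint [HA, 4.8.5.21], so $A^\bullet_\omega$ is a cogroupoid. It is positive by formula (1) with $f=\omega^*$.

Put $X_\omega=|\mathrm{Spec}\,A_\omega^\bullet|$. Since $B\otimes-=\omega_*\omega^*$, Lemma 2.1 gives
$$Q(X_\omega)\simeq\widehat C.$$
By (Q3), the towers in the definition of completeness are exactly the dualizable objects of $\widehat C$. So $T$ is complete if and only if $T\to\mathrm{Perf}(X_\omega)$ is an equivalence. In that case $X_\omega$ has enough perfect complexes, because $C^+\simeq\widehat C^+$.

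**Step 2: morphisms.** Let $F_T(S)$ be the space of t-functors $C\to\widehat{\mathrm{Mod}}_S$. This is a stack. For a positive stack $Y$, maps $Y\to F_T$ are t-functors $C\to Q(Y)$.

For any ring $D$ and bounded above $S$, t-functors $\mathrm{Mod}_D\to\widehat{\mathrm{Mod}}_S$ are the same as ring maps $D\to\mathrm{End}(\mathbf 1)=S$. Hence $\mathrm{Spec}\,A_\omega^\bullet$ is the Čech nerve of $\mathrm{Spec}\,A\to F_T$, and $X_\omega\subset F_T$ is the image of this map. By Step 1, $X_\omega$ contains every $S$-point that lifts to a t-functor $C\to\mathrm{Mod}_S$.

Let $T$ and $T'$ be Tannakian, with fibre functors $\omega$ and $\omega'$. A t-functor $C\to Q(X_{\omega'})=\widehat{C'}$ sends $T$ into the dualizable objects, which form $T'$. So it comes from a unique tensor functor $g:T\to T'$. The functor $\mathrm{Ind}(g)$ is right t-exact, because $C'\to\widehat{C'}$ reflects connectivity. Thus $\mathrm{Map}(X_{\omega'},F_T)\simeq\mathrm{Map}(T,T')$.

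On $\mathrm{Spec}\,A'$, the map attached to $g$ is given by the t-functor $\omega'^*\circ\mathrm{Ind}(g):C\to\mathrm{Mod}_{A'}$, so it lands in $X_\omega$. Since $\mathrm{Spec}\,A'\to X_{\omega'}$ is an effective epimorphism, the whole map lands in $X_\omega$. Therefore
$$\mathrm{Map}(X_{\omega'},X_\omega)\simeq\mathrm{Map}(T,T').$$

**Step 3: recovering a stack.** Let $X=|\mathrm{Spec}\,A^\bullet|$ have enough perfect complexes. Put $T=\mathrm{Perf}(X)$ and $\omega=x^*|_T$. Give $C=\mathrm{Ind}(T)$ the t-structure with $C_{\ge0}=\varphi^{-1}Q(X)_{\ge0}$ [HA, 1.4.4.11]. Then $\psi$ is left t-exact.

For $M\in C_{\le0}$, let $M'$ be the fibre of $M\to\psi\tau_{\le0}\varphi M$. It lies in $C_{\le0}$. By hypothesis $\varphi M'\simeq\tau_{\ge1}\varphi M$, so it also lies in $C_{\ge1}$. Hence $M'=0$.

It follows that $\varphi$ is t-exact and induces $C^+\simeq Q(X)^+$, with inverse $\psi$. By (Q3), $C_{\le0}$ is closed under filtered colimits. So $\omega$ is a fibre functor, $\widehat C=Q(X)$, and $T$ is complete.

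The functor $\varphi$ defines a map $X\to F_T$, and hence a map of groupoids $\mathrm{Spec}\,A^\bullet\to\mathrm{Spec}\,A_\omega^\bullet$. Pull its degree one part back along a map $A\to S$ with $S$ bounded above. By formula (1) and (Q2), the resulting map of bounded above rings is the base change map
$$A^1_\omega\otimes_AS=x^*\varphi\psi x_*S\longrightarrow x^*x_*S=A^1\otimes_AS .$$
This is an equivalence by hypothesis. So the two groupoids agree and $X\simeq X_\omega$. With Steps 1 and 2, this proves part (1).

**Step 4: groups.** Pointed connected stacks are equivalent to group stacks [HTT, 7.2.2.11]. A tensor functor commuting with fibre functors is automatically right t-exact on ind-objects. So part (1), with $A=R$, gives the equivalence in part (2).

For a discrete $R$-module $N$ we have $\omega^*\omega_*N=A^1\otimes_RN$. If $A^1$ is flat, this is discrete, so $\omega_*$ preserves hearts.

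Conversely, suppose $\omega_*$ preserves hearts. Then $A^m\otimes_RN$ is discrete for all $m$. So $\tau_{\le n}A^m=A^m\otimes_R\tau_{\le n}R$ is connective and positive over $\tau_{\le n}R$, hence flat [HA, 7.2.2.15]. The rings $\lim_n\tau_{\le n}A^m$ are then flat over $R$, and they define the same group stack.

**Step 5: part (3).** Here $\omega^*$ is t-exact and conservative, so it reflects boundedness above. The symmetric monoidal subcategory $\mathcal P=\{M\in C:\omega^*M\text{ perfect}\}$ therefore lies in $C^+$.

By (Q1) and (Q3), $\mathcal P$ maps by an equivalence onto the dualizable objects of $\widehat C$. So the objects of $\mathcal P$ are dualizable in $C$, hence compact. Thus $\mathcal P=T$, and $T$ is complete. ∎

## 4. Proof of Theorem B

Suppose $T$ has a t-structure for which $\omega$ is t-exact and conservative. Extend it to $C=\mathrm{Ind}(T)$ by $C_{\ge0}=\mathrm{Ind}(T_{\ge0})$ and $C_{\le0}=\mathrm{Ind}(T_{\le0})$ [AGH, 2.13]. Then $\omega^*$ is t-exact. The objects of $T$ are bounded below, so $C$ is right complete.

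The heart $T^\heartsuit$ is noetherian, since it has a faithful exact functor to a noetherian category. So every $M\in C^\heartsuit$ is the union of its subobjects in $T^\heartsuit$. Consequently $\omega^*M=0$ implies $M=0$. If $\omega^*M$ is perfect, the union stabilizes and $M\in T^\heartsuit$.

Hence $\omega$ is a fibre functor, and every $M\in C^+$ with $\omega^*M$ perfect lies in $T$. Truncations of perfect modules are perfect, so completeness is exactly the second condition of the theorem. If $A$ is bounded above, all objects of $T$ are bounded and all the towers in question are eventually constant, so that condition holds. Step 1 of §3 now proves sufficiency.

Conversely, let $X$ be a positive stack with $A^0=A$, and put $T=\mathrm{Perf}(X)$. By (Q1) and (Q3), $T$ is closed under truncation and satisfies both conditions. It remains to show that the t-exact functor $\varphi$ induces $C^+\simeq Q(X)^+$, for then $\psi$ restricts to its inverse.

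By (Q3), $\varphi$ is fully faithful on $C^+$. Its image is closed under extensions and under uniformly bounded above filtered colimits. By right completeness, it suffices to show that the image contains every $M\in Q(X)^\heartsuit$. We use the classical local finiteness argument for comodules.

Write $x^*M$ as a filtered union of noetherian subobjects $N_i$. On hearts, $x^*$ has right adjoint $r=H_0x_*$, which preserves filtered colimits by (Q2). So $M$ is the union of the subobjects
$$M_i=M\times_{rx^*M}rN_i .$$
By adjunction, the inclusion $x^*M_i\subset x^*M$ factors through $N_i$. Thus $x^*M_i$ is noetherian, and $M_i\in T$. ∎

For example, if $R$ is regular and $Y$ is any connected space, Theorem B shows that $\mathrm{Fun}(Y,\mathrm{Perf}(R))\simeq\mathrm{Perf}(BG)$ for a positive affine group $G$.

## 5. Free coconnective algebras

**Lemma 5.1.** *Let $F$ be an $E_\infty$-algebra over a field $k$, with $\pi_*F=N\otimes_kP$ as graded rings. Suppose $N$ lies in degrees $\le0$, $P$ lies in degrees $\ge0$, and $P_0=k$. Then $F\to\tau_{\le0}F$ induces the quotient map $N\otimes P\to N$ on homotopy groups.*

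*Proof.* Choose a free resolution of $k$ over $P$ with generating spaces $V_s$, where $V_0=k$ and $V_s$ lies in positive degrees for $s\ge1$. Then $L_s=\pi_*F\otimes V_s$ is a free resolution of $N$. Put $Z_s=\ker(L_s\to L_{s-1})$, with $L_{-1}=N$.

We construct $F$-modules $F=M_0\to M_1\to\cdots$ with exact sequences
$$0\to Z_s[s]\to\pi_*M_s\to N\to0 .$$
Given $M_s$, realize $L_{s+1}[s]\twoheadrightarrow Z_s[s]$ by a map from a free module to $M_s$, and let $M_{s+1}$ be its cofibre. This gives
$$0\to N\to\pi_*M_{s+1}\to Z_{s+1}[s+1]\to0 .$$
The class of this extension lies in a subquotient of the group of degree zero maps $L_{s+3}[s+1]\to N$. That group vanishes, since the generators have positive degree. So the sequence splits, and the induction continues.

The colimit $M$ has $\pi_*M=N$, so it is coconnective. It is obtained from $F$ by attaching cells of degree $\ge2$, so the fibre of $F\to M$ lies in $(\mathrm{Mod}_F)_{\ge1}$. Hence $M=\tau_{\le0}F$. ∎

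Let $\mathbb F$ be a prime field. For $n\ge1$, let $F_n$ be the free $E_\infty$-$\mathbb F$-algebra on a class $z$ of degree $-n$, and put $\bar F_n=\tau_{\le0}F_n$. For coconnective $S$ we have $\mathrm{Map}(\bar F_n,S)=\Omega^\infty(S[n])$. In particular, $z\mapsto0$ defines an augmentation $\bar F_n\to\mathbb F$.

For $p>0$, we use the computation of $\pi_*F_n$ in terms of Dyer–Lashof operations [BMMS, IX.2.1]. These operations are natural and additive.

- For $p$ odd, $\beta^\epsilon Q^s$ has degree $2s(p-1)-\epsilon$. The ring $\pi_*F_n$ is free graded commutative on the classes $\beta^{\epsilon_1}Q^{s_1}\cdots\beta^{\epsilon_r}Q^{s_r}z$, $r\ge0$, such that $s_j\le ps_{j+1}-\epsilon_{j+1}$ and each $\beta^\epsilon Q^s$ is applied to a class of degree $<2s$.
- For $p=2$, $Q^s$ has degree $s$. The ring $\pi_*F_n$ is polynomial on the classes $Q^{s_1}\cdots Q^{s_r}z$, $r\ge0$, such that $s_j\le2s_{j+1}$ and each $Q^s$ is applied to a class of degree $<s$.

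By Lemma 5.1, $\pi_*\bar F_n$ is free on those generators that have degree $\le0$. Three observations locate them.

- If $s_r\le0$, then all $s_j\le0$, and the generator has degree $\le-n$.
- If $s_r\ge1$, the innermost operation raises degree by at least $2p-3$. Equality holds only for the operation $\theta$, where $\theta=\beta Q^1$ for $p$ odd and $\theta=Q^1$ for $p=2$.
- Once a class has degree $\ge0$, each further operation in a generator strictly raises its degree.

We conclude the following; the characteristic $0$ case is immediate.

**Lemma 5.2.** *If $p=0$ or $n<2p-3$, then $\pi_0\bar F_n=\mathbb F$. If $n=2p-3$, then $\pi_*\bar F_n$ is free on $t=\theta z$, of degree $0$, and on generators of degree $\le-n$.*

**Proposition 5.3.** *Let $k$ have characteristic $p\ne2$. Every field-like $k$-algebra $A$ maps to a field-like $A'$ with $\pi_{-n}A'=0$ for $0<n<d(p)$.*

*Proof.* For $n$ in this range, a class $a\in\pi_{-n}A$ defines a map $\bar F_n\to A$. By Lemmas 5.2 and 2.2(b), this is a cover. So is its base change $\mathbb F\to A\otimes_{\bar F_n}\mathbb F$.

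The target is therefore a nonzero coconnective $A$-algebra in which $a$ vanishes. By Lemma 2.2(d), it maps to a field-like ring. Filtered colimits of field-like rings are field-like, so a transfinite iteration kills all such classes of $A$. Repeating this countably many times gives $A'$. ∎

The case $n=1$ is a derived form of the theorem of Etingof–Gelaki and Coulembier–Etingof [EG] that unipotent symmetric tensor categories are Tannakian when $p\ne2$.

**Proposition 5.4.** *For every prime $p$, there is a coconnective $E_\infty$-$\mathbb F_p$-algebra $E$ with $\pi_0E=\mathbb F_p$ and $\pi_{-1}E=0$, and a class $z\in\pi_{-d(p)}E$ that a Dyer–Lashof operation sends to $1$.*

*Proof.* A coconnective ring is an algebra over its $\pi_0$. For any $p$ and $c\in\mathbb F_p$, put
$$E_c=\bar F_{2p-3}\otimes_{\mathbb F_p[t],\,t\mapsto c}\mathbb F_p .\tag{2}$$
By Lemma 5.2, $\pi_*E_c$ is free on generators of degree $\le-(2p-3)$, and $\theta z=c$ in it. For $p$ odd, take $E=E_1$.

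For $p=2$, use $\bar F_2$. Its generators are of three kinds:

1. $z$ and those with $s_r\le0$, all of degree $\le-2$;
2. $t'=Q^2z$, of degree $0$;
3. those with $s_r=1$.

Consider the map $\bar F_1\to\bar F_2$ classifying $Q^1z$. It carries the generators of $\bar F_1$ bijectively to those of the third kind. Indeed, the only extra admissibility condition is $s_{r-1}\le2$, and the innermost index of a generator of $\bar F_1$ is at most $1$.

So $\bar F_2\otimes_{\bar F_1}\mathbb F_2$ has polynomial homotopy on the generators of the first two kinds. Let $E$ be its base change along $\mathbb F_2[t']\to\mathbb F_2$, $t'\mapsto1$. ∎

Riedel [R] earlier used Dyer–Lashof operations to obstruct maps from $E_\infty$-rings to fields. The point here is that $E$ is coconnective with $\pi_0E=\mathbb F_p$ and $\pi_{-1}E=0$.

## 6. Proofs of Theorems C and D

**From categories to gerbes.** Let $T\in\mathcal T_k$ and $C=\mathrm{Ind}(T)$. Choose a classical fibre functor $\omega_0:T^\heartsuit\to\mathrm{Vect}_K$ over a field extension $K$.

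The ind-extension of $\omega_0$ has a right adjoint. Let $B\in C^\heartsuit$ be its value on $K$. This is a commutative algebra and an injective object of $C^\heartsuit$, and its ring of maps from $\mathbf 1$ is $K$. The projection formula gives
$$M\otimes B\cong\omega_0(M)\otimes_KB\qquad(M\in C^\heartsuit).\tag{3}$$
The algebra $L=\omega_0(B)$ represents the isomorphisms between the two pullbacks of $\omega_0$ to $K\otimes_kK$. By Deligne's theorem [D, 1.12], $L$ is faithfully flat over $K\otimes_kK$.

Regard $B$ as an algebra in $C$, and put $A=\mathrm{Hom}_C(\mathbf 1,B)$. This ring is field-like with $\pi_0A=K$, and $\pi_{-1}A=\mathrm{Ext}^1_{C^\heartsuit}(\mathbf 1,B)=0$.

The objects $M\otimes B$ with $M\in T^\heartsuit$ are compact generators of $\mathrm{Mod}_B(C)$, and they are free by (3). Hence $\mathrm{Mod}_B(C)\simeq\mathrm{Mod}_A$ [HA, 7.1.2.7]. The functor $\omega=B\otimes-:T\to\mathrm{Perf}(A)$ sends nonzero objects of the heart to nonzero free modules, so it is t-exact and conservative. By Theorem B, $T=\mathrm{Perf}(X_\omega)$.

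We check that $X_\omega$ is a gerbe. The map $k\to A$ is a cover. The ring $A^1=\mathrm{Hom}(\mathbf 1,B\otimes B)$ has $\pi_0A^1=L$. By (3) and symmetry, the natural maps $A\otimes_KL\to A^1$ and $L\otimes_KA\to A^1$ are equivalences. So $A\otimes_kA\to A^1$ factors as
$$A\otimes_kA\longrightarrow(A\otimes_kA)\otimes_{K\otimes_kK}L\simeq A^1\otimes_LA^1\longrightarrow A^1 .$$
The first map is a base change of a faithfully flat map. The second is a base change of $A\otimes_KA\to A$, which is a cover by Lemma 2.2(b).

Thus $X_\omega$ is a positive gerbe, with a point over a field-like ring having $\pi_{-1}=0$. This also proves Theorem C(2) for $p=2$. For $p\neq2$, compose $\omega$ with the map $A\to A'$ of Proposition 5.3, which is a cover by Lemma 2.2(b).

**From gerbes to categories.** Let $X=|\mathrm{Spec}\,A^\bullet|$ be a positive gerbe. The ring $A^0$ is nonzero and coconnective, so it maps to a field-like ring $A$.

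Any two points of $X$ are locally isomorphic, since they lift locally to $\mathrm{Spec}\,A^0$ and $A^0\otimes_k A^0\to A^1$ is a cover. As $k\to A$ is a cover, $\mathrm{Spec}\,A\to X$ is an effective epimorphism. Its Čech nerve is given by the rings $A^m\otimes_{(A^0)^{\otimes(m+1)}}A^{\otimes(m+1)}$, which again satisfy the gerbe conditions. So we may assume $A^0=A$.

By Theorem B and Lemma 2.2(a), $X$ has enough perfect complexes, and $T=\mathrm{Perf}(X)$ has a bounded t-structure whose heart contains $\mathbf 1$ and is closed under $\otimes$ and duals. A right t-exact tensor functor between such categories is t-exact, by duality. So Theorem A shows that $\mathrm{Perf}$ is fully faithful on positive gerbes, with t-exact functors as morphisms.

Put $K=\pi_0A$. By Lemma 2.1, a cover of coconnective rings is injective on $\pi_0$. Hence $K\otimes_kK\subset\pi_0A^1$, and
$$\pi_0\mathrm{End}(\mathbf 1)=\mathrm{eq}(K\rightrightarrows\pi_0A^1)=\mathrm{eq}(K\rightrightarrows K\otimes_kK)=k .$$

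Finally, $X$ has a point over a field-like ring $A'$ with $\pi_{-1}A'=0$. This is Proposition 5.3 if $p\ne2$, and the hypothesis if $p=2$. By Lemma 2.2(a), $\mathrm{Perf}(A')^\heartsuit=\mathrm{Vect}_{\pi_0A'}$. Pullback to this point is therefore a classical fibre functor on $T^\heartsuit$. So $T\in\mathcal T_k$, and Theorem C is proved. ∎

**Proof of Theorem D.** Extend scalars to $k$ in the rings of §5, keeping the same names.

(1) Take $T=\mathrm{Perf}(E)$, with $E$ as in Proposition 5.4. By Lemma 2.2(a), its heart is $\mathrm{Vect}_k$. A tensor functor $T\to\mathrm{Perf}(S)$ gives a ring map $E\to S$. If $\pi_{-d(p)}S=0$, then $z$ maps to $0$. Applying the operation gives $1=0$ in $\pi_0S$.

(2) Put $n=2p-3$. On coconnective $k$-algebras, $\bar F_n$ corepresents the group $\Omega^\infty(S[n])$. Coconnective $k$-algebras are closed under $\otimes_k$, so $\bar F_n$ is a Hopf algebra.

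Since $\theta$ is additive, $t=\theta z$ defines a homomorphism $\mathrm{Spec}\,\bar F_n\to\mathbb G_a=\mathrm{Spec}\,k[t]$. It is a cover, because $\pi_*\bar F_n$ is free over $k[t]$ on a basis in degrees $\le0$ that contains $1$. Its kernel is the positive affine group $G=\mathrm{Spec}\,E_0$, in the notation of formula (2).

We obtain a fibre sequence $\mathrm{Spec}\,\bar F_n\to\mathbb G_a\to BG$. Let $x,y\in BG(k)$ be the images of $0$ and $1$. Then $\mathrm{Isom}(x,y)=\mathrm{Spec}\,E_1$.

Put $T=\mathrm{Perf}(BG)$. Since $\pi_0E_0=k$, (Q2) shows that the counit $x^*H_0x_*\to\mathrm{id}$ is invertible on hearts. As $x^*$ is conservative, $T^\heartsuit=\mathrm{Vect}_k$. So both $x^*$ and $y^*$ are t-exact and conservative on $T$, and are fibre functors by §4.

Suppose they become isomorphic over a connective ring $S$, and hence over $\pi_0S$. The map $BG\to F_T$ is a monomorphism by §3, so we get a ring map $E_1\to\pi_0S$. As in (1), this forces $S=0$.

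(3) For $p=2$, the ring $E_1$ of formula (2) has a class $z$ of degree $-1$ with $Q^1z=1$. By Lemma 2.2(b), the constant groupoid on $E_1$ is a positive gerbe. It has no point over a nonzero ring with $\pi_{-1}=0$. Since $\mathrm{Perf}$ is fully faithful on positive gerbes, Theorem C shows that its heart is not Tannakian. (Compare Venkatesh's abelian example [V].) ∎

## 7. Why the hypotheses of [W] must change

**Conservativity of $\omega^*$ is not necessary.** Let $R=\mathbb F_p$ and $G=\mathbb Z/p$. This group is finite, flat and positive. It is weakly rigid, by Theorem B and Step 3 of §3.

A nonzero class in $H^2(G;\mathbb F_p)$ is not nilpotent. So the colimit of the resulting sequence $\mathbf 1\to\mathbf 1[2]\to\mathbf 1[4]\to\cdots$ is nonzero in $\mathrm{Ind}(\mathrm{Perf}(BG))$. But $\omega^*$ kills it. Thus the forgetful functor is not a fibre functor in any of the three senses of [W].

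**Completeness cannot be dropped for unbounded $R$.** Let $\Lambda_n$ be the exterior $\mathbb Q$-algebra on $n$ generators of degree $-1$, with augmentation ideal $I_n$. Put
$$H=\mathbb Q\oplus\bigoplus_{n\ge1}I_n,$$
with zero differential and with $I_mI_n=0$ for $m\ne n$. Let $R=\mathbb Q[u]$ with $|u|=2$. Let $T=\mathrm{Perf}(H\otimes R)$, and let $\omega$ be base change along $H\otimes R\to R$.

By Lemma 2.2(b) and base change, $\omega^*$ is t-exact. It is also conservative. Indeed, each $I_n$ is a finite extension of shifts of $\mathbb Q$. So $\mathbb Q\otimes_HM=0$ forces $I_n\otimes_HM=0$ for all $n$, and hence $M=0$.

Exterior algebras are Koszul, and so are finite fibre products of Koszul algebras [PP, Chapter 3]. Passing to the colimit, $\Gamma=\mathbb Q\otimes_H\mathbb Q$ is discrete. Since $\omega^*\omega_*=\Gamma\otimes-$, the functor $\omega_*$ is t-exact. So $\omega$ is a flat fibre functor in the sense of [W].

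For any flat affine group $G$ over $R$, the endomorphism ring of the unit of $\mathrm{Perf}(BG)$ is a limit of connective $R$-modules, so it is $u$-complete. But $H\otimes R$ is not $u$-complete: its $\pi_0$ is $\bigoplus_n\pi_{-2n}H$, while its completion has $\pi_0=\prod_n\pi_{-2n}H$. Hence $T$ is not $\mathrm{Perf}(BG)$ for any flat affine group $G$.

## References

- [AGH] B. Antieau, D. Gepner, J. Heller, *K-theoretic obstructions to bounded t-structures*, Invent. Math. 216 (2019).
- [BH] B. Bhatt, D. Halpern-Leistner, *Tannaka duality revisited*, Adv. Math. 316 (2017).
- [BL] C. Barwick, T. Lawson, *Regularity of structured ring spectra and localization in K-theory*, preprint, 2014.
- [BMMS] R. Bruner, J. P. May, J. McClure, M. Steinberger, *$H_\infty$ ring spectra and their applications*, Lecture Notes in Math. 1176.
- [C] K. Coulembier, *Tannakian categories in positive characteristic*, arXiv:1812.02452.
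- [D] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, 1990.
- [DAG8] J. Lurie, *Derived Algebraic Geometry VIII: Quasi-coherent sheaves and Tannaka duality theorems*.
- [EG] P. Etingof, S. Gelaki, *Finite symmetric integral tensor categories with the Chevalley property*, with an appendix by K. Coulembier and P. Etingof, arXiv:1901.00528.
- [HA], [HTT], [SAG] J. Lurie, *Higher Algebra*; *Higher Topos Theory*; *Spectral Algebraic Geometry*.
- [I] I. Iwanari, *Tannaka duality and stable infinity-categories*, arXiv:1409.3321.
- [MNN] A. Mathew, N. Naumann, J. Noel, *Nilpotence and descent in equivariant stable homotopy theory*, Adv. Math. 305 (2017).
- [MS] J. Mundinger, S. Sahai, *Tannakian reconstruction in derived algebraic geometry*, arXiv:2608.00999.
- [NT] J. Nuiten, B. Toën, *Θ-categories and Tannakian duality*, arXiv:2508.03145.
- [P] J. P. Pridham, *Tannaka duality for enhanced triangulated categories II*, arXiv:1309.0637.
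- [PP] A. Polishchuk, L. Positselski, *Quadratic algebras*, AMS, 2005.
- [R] F. Riedel, *Nilpotence phenomena over $\mathbb E_\infty$-rings in positive characteristic*, arXiv:2508.12462.
- [S] G. Stefanich, *Tannaka duality and 1-affineness*, arXiv:2311.04515.
- [T] B. Toën, *Homotopical and higher categorical structures in algebraic geometry*, arXiv:math/0312262.
- [V] S. Venkatesh, *Hilbert basis theorem and finite generation of invariants in symmetric fusion categories in positive characteristic*, IMRN 2016.
- [W] J. Wallbridge, *Tannaka duality over ring spectra*, arXiv:1204.5787.
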